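# Sharp Bounds for Sequential Continuous-Valued Treatments with Persistent Unobserved Confounders

Claude

*Autonomous unpublished manuscript*

## Abstract

For a continuous treatment given once, sharp bounds under bounded unobserved confounding are known. For a treatment adjusted $K$ times, sharp results have been limited to static regimes, to two decisions, or to confounders with restricted memory. We determine the partially identified set for every stochastic dosing policy, and every contrast of such policies, at any horizon and under a confounder with arbitrary memory. The worst confounder is a random walk on the integers. The sharp bound solves a convex minimization problem whose loss takes $O(K^2)$ operations per trajectory. We also find the width of the set, up to universal constants, for every policy and every bounded outcome with nondegenerate noise. For policies that overlap with observed practice, confounding accumulates like $\sqrt K$, although bounds computed regime by regime can accumulate like $K$. Finally, we derive a closed-form long-horizon limit and finite-sample confidence intervals.

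## 1 INTRODUCTION

Many continuous exposures vary over time. A drug dose is revised at each visit, and pollution levels change from year to year. Observational data identify the effect of such exposures under *sequential ignorability* (Robins, 1986), which requires that every common cause of each dose and of later outcomes be recorded. An unrecorded cause, such as a patient's frailty, typically persists, influences many decisions, and reacts to past treatment.

For a single decision, the consequences of bounded confounding are well understood. Under the *Marginal Sensitivity Model* (MSM) of Tan (2006), Zhao et al. (2019) built confidence intervals, and Dorn and Guo (2022) and Dorn et al. (2024) obtained sharp bounds. Jesson et al. (2022) introduced a continuous version, the CMSM. Its sharp bounds on the *Average Potential Outcome* (APO) are given by a Conditional Value at Risk (Frauen et al., 2023; Baitairian et al., 2024).

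Much less is known for repeated decisions. Namkoong et al. (2020) showed that confounding at every step can distort the data exponentially in the horizon, and therefore confined it to one step. Kallus and Zhou (2020) and Bruns-Smith and Zhou (2023) allow it at every step but restrict its memory. Kausik et al. (2022) showed that the usual backward recursions can fail without such a restriction. Bonvini et al. (2022) allow memory but do not use all the constraints of the model. The closest results concern binary treatments. Tan (2023) derived sharp bounds for static regimes. Shen et al. (2026) characterized sharp bounds for incremental interventions with two decisions, and pointed out the obstacles to estimating them.

We solve the identification problem for any horizon, any stochastic policy and any hidden dynamics (Theorem 3.1), and we extend the solution to discrete treatments. We then determine how the width of the identified set depends on the horizon and on the policy (Theorem 3.3), and compute its limit for policies close to observed practice (Theorem 3.5).

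Several ideas come from other areas. The reduction of a likelihood ratio to two values, its $\sqrt K$ composition and its Gaussian limit are familiar in differential privacy (Dwork et al., 2010; Kairouz et al., 2015; Dong et al., 2022). Here the extremal model must also reproduce a given law for the entire observed trajectory. Our dual is in the spirit of information relaxation (Brown et al., 2010), and our couplings are related to causal transport (Backhoff et al., 2017). Gaussian extremizers for sums of martingale increments go back to Mertens and Zamir (1977).

Section 2 defines the model, Section 3 states the results, and Section 4 gives examples. All proofs are in Appendix A.

## 2 PROBLEM SETTING AND NOTATIONS

### 2.1 Notations and Assumptions

A unit receives doses $T_1,\dots,T_K$ in a Borel set $\mathcal T\subseteq\mathbb R$. Covariates $X_k$, with values in a standard Borel space, are recorded before $T_k$, and a real outcome $Y=X_{K+1}$ is recorded at the end. The history is $H_k=(X_1,T_1,\dots,T_{k-1},X_k)$. The observation $O=H_{K+1}$ has law $P$. We assume that the *Generalized Propensity Score* (GPS) $f_k(t\mid h)$, the density of $T_k$ given $H_k=h$, exists and is positive on $\mathcal T$. We make no Markov or smoothness assumption.

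A *policy* $\pi$ is a sequence of conditional densities $\pi_k(t\mid h)$ on $\mathcal T$. Examples are randomized dynamic rules and kernel-smoothed fixed doses. Put
$$R_k=\prod_{i\le k}\frac{\pi_i(T_i\mid H_i)}{f_i(T_i\mid H_i)},\qquad R_\pi=R_K .$$
Let $P^\pi$ be the law with density $R_\pi$ with respect to $P$, and let $\mathbb E^\pi$ be its expectation. We assume $\mathbb E^\pi|Y|<\infty$. Under sequential ignorability, the APO of $\pi$ is $\theta^0(\pi)=\mathbb E^\pi[Y]$.

We assume ignorability only given the history and an unobserved variable $U$, with values in any standard Borel space. A *causal model* therefore consists of a law for $(U,X_1)$, densities $p_k(t\mid h,u)$ for $T_k$ given $(H_k,U)$, and kernels for $X_{k+1}$ given $(H_k,T_k,U)$. Replacing each $p_k$ by $\pi_k$ gives the interventional law $Q^\pi$, and the APO is
$$\theta(\pi)=\mathbb E_{Q^\pi}[Y].$$
Writing each kernel as a function of its arguments and of independent noise yields potential outcomes with this mean. Hidden states that evolve and respond to treatment are covered, by letting $U$ collect the noise variables that drive them.

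### 2.2 Sequential Continuous Marginal Sensitivity Model

We impose, at each decision, the latent-variable CMSM of Baitairian et al. (2024).

**Definition 2.1.** Let $\Gamma>1$. A causal model is *compatible* if it gives $O$ the law $P$ and if, for all $k,h,t,u$,
$$\Gamma^{-1}\le \frac{p_k(t\mid h,u)}{f_k(t\mid h)}\le\Gamma. \tag{1}$$

The *sharp bounds* $\theta^-(\pi)$ and $\theta^+(\pi)$ are the infimum and supremum of $\theta(\pi)$ over compatible models. We write $\gamma=\Gamma/(1+\Gamma)$.

## 3 BOUNDS FOR THE APO OF A POLICY

### 3.1 Weight Function

Let $w_k^\star=f_k(T_k\mid H_k)/p_k(T_k\mid H_k,U)$. The law $Q^f$ describes a trial that draws doses from the GPS without access to $U$. For $g\in L^1(P)$, define
$$\psi(g)=\mathbb E_{Q^f}[g(O)]=\mathbb E\bigl[w_1^\star\cdots w_K^\star\, g(O)\bigr]. \tag{2}$$
Then $\theta(\pi)=\psi(R_\pi Y)$ and $\theta(\pi)-\theta(\pi')=\psi\bigl((R_\pi-R_{\pi'})Y\bigr)$. It is thus enough to find the supremum $\psi^+(g)$ of $\psi(g)$ over compatible models.

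The weights cannot be optimized one dose at a time. Each $p_k(\cdot\mid h,u)$ integrates to one, so a confounder value favoured by earlier weights cannot be favoured again at every possible next dose.

### 3.2 Sharp Bounds

A *multiplier* is a sequence $a$ of bounded measurable functions $a_k(h,t,j)$, with $j\in\{-K,\dots,K\}$. Put $\bar a_k(h,j)=\int a_k(h,t,j)f_k(t\mid h)\,dt$. For $s\in\{-1,1\}^K$, let $j_0=0$ and $j_k=s_1+\dots+s_k$, and define
$$\Psi_a(O,s)=\Gamma^{j_K}g(O)+\sum_{k=1}^K\Bigl[\Gamma^{j_{k-1}}\bar a_k(H_k,j_{k-1})-\Gamma^{j_k}a_k(H_k,T_k,j_{k-1})\Bigr], \tag{3}$$
$$\varphi_a(O)=\max_{s\in\{-1,1\}^K}\Psi_a(O,s).$$

**Theorem 3.1.** *For every $g\in L^1(P)$, the values of $\psi(g)$ over compatible models form the closed interval $[-\psi^+(-g),\psi^+(g)]$, and*
$$\psi^+(g)=\inf_a\ \mathbb E_P[\varphi_a(O)]. \tag{4}$$
*The upper endpoint is attained by a model with the following properties. The process $J_k=\log_\Gamma(w_1^\star\cdots w_k^\star)$ is a random walk whose steps equal $+1$ with probability $1-\gamma$ and $-1$ otherwise. Given $(H_k,T_k)$, the variable $X_{k+1}$ depends on $U$ only through $J_k$.*

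One integer of hidden memory is therefore as harmful as arbitrary hidden dynamics.

The loss $\varphi_a$ is convex in $a$, and every multiplier gives a valid upper bound. The maximum over $2^K$ paths takes $O(K^2)$ operations and evaluations of $a_k,\bar a_k$. Starting from $V_0(0)=0$, compute over reachable states
$$V_k(j)=\max_{i=j\pm1}\bigl\{V_{k-1}(i)+\Gamma^{i}\bar a_k(H_k,i)-\Gamma^{j}a_k(H_k,T_k,i)\bigr\}.$$
Then $\varphi_a(O)=\max_j\{V_K(j)+\Gamma^jg(O)\}$.

For $g=R_\pi Y$ and $a_k=R_kq_k$, expression (3) is the sequential doubly robust score (Jiang and Li, 2016), with weights $\Gamma^{j_k}R_k$ and with regressions $q_k$ that may depend on the accumulated hidden weight. For $K=1$,
$$\varphi_a=\int q_1\pi_1\,dt+R_1\,(Y-q_1)\,\Gamma^{\operatorname{sign}(Y-q_1)} .$$
Taking for $q_1$ the conditional $\gamma$-quantile of $Y$ gives the bound of Baitairian et al. (2024), averaged over $\pi$.

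The same argument handles discrete treatments.

**Proposition 3.2.** *Let $\mathcal T$ be finite, with integrals read as sums. Replace (1) by the requirement that $p_k(\cdot\mid h,u)$ lie in the convex hull of measurable probability mass functions $p_k^1(\cdot\mid h),\dots,p_k^N(\cdot\mid h)$. Assume that this hull contains $f_k(\cdot\mid h)$ and that the ratios $f_k/p_k^i$ are bounded away from $0$ and $\infty$. Then the identified set is a closed interval, and (4) holds with two changes:*

1. *The maximum is over $(i_1,\dots,i_K)\in\{1,\dots,N\}^K$, and $\Gamma^{j_k}$ is replaced by $m_k=\prod_{l\le k}(f_l/p_l^{i_l})(T_l\mid H_l)$.*
2. *The last argument of $a_k$ and $\bar a_k$ is $(m_{k-1},i_k)$.*

This covers the latent-variable sequential MSM with any number of arms, including incremental interventions defined from the observed propensity score. The weights $m_k$ need not lie on a lattice, so the $O(K^2)$ cost is specific to Theorem 3.1.

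### 3.3 Width of the Partially Identified Set

Let $\delta_k(h)=\frac12\int|\pi_k(t\mid h)-f_k(t\mid h)|\,dt$ be the distance between the policy and observed practice at step $k$. Define
$$\Delta=\sum_{k=1}^K\delta_k(H_k),\qquad D(\pi)=\mathbb E^\pi\Bigl[\min\bigl\{1,(\Gamma-1)(\sqrt K+\Delta)\bigr\}\Bigr].$$

**Theorem 3.3.** *Let $Y\in[0,1]$. In every compatible model,*
$$|\theta(\pi)-\theta^0(\pi)|\le\tfrac12\sqrt K\log\Gamma+\mathbb E^\pi\bigl[\min\{1,(\Gamma-\Gamma^{-1})\Delta\}\bigr]. \tag{5}$$
*If the conditional mean absolute deviation of $Y$ about its median, given $(H_K,T_K)$, is at least $\rho\ge0$ almost surely, then*
$$\frac{\rho}{33}\,D(\pi)\ \le\ |\theta^\pm(\pi)-\theta^0(\pi)|\ \le\ 3\,D(\pi). \tag{6}$$

The constants do not depend on $P$, $\pi$, $K$ or $\Gamma$. Confounding accumulates linearly only to the extent that the policy departs from observed practice.

**Corollary 3.4.** *Let $Y\in[0,1]$. In every compatible model,*
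$$|\theta(\pi)-\theta^0(\pi)|\le(\Gamma-1)\sqrt K\,\Bigl(\tfrac12+\sqrt{2\,\mathrm{KL}(P^\pi\|P)}\Bigr). \tag{7}$$
*Suppose also that $X=X_1$ is the only covariate. Write $T=(T_1,\dots,T_K)$, let $Y(\tau)$ be the potential outcome under the dose sequence $\tau$, and put*
$$\beta(\tau,x)=\mathbb E[Y(\tau)\mid X=x]-\mathbb E[Y\mid X=x,T=\tau].$$
*Then, for all $y>0$,*
$$P\Bigl(|\beta(T,X)|>(\Gamma-1)\sqrt K\,(\tfrac12+y)\Bigr)\le2e^{-y^2/2}. \tag{8}$$

Since $\mathrm{KL}(P^\pi\|P)\le\log\mathbb E_P[R_\pi^2]$, every policy whose importance weights have bounded variance has bias $O((\Gamma-1)\sqrt K)$. By (8), any one confounder can bias only a small part of the dose-response surface by much more than this.

### 3.4 Long-Horizon Limit

Now let $P$ and $\pi$ vary with $K$. The information about $Y$ that arrives after the $k$th dose, and its conditional variance, are
$$d_k=\mathbb E^\pi[Y\mid H_{k+1}]-\mathbb E^\pi[Y\mid H_k,T_k],\qquad\sigma_k^2=\mathbb E^\pi[d_k^2\mid H_k,T_k].$$

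**Theorem 3.5.** *Let $\Gamma=e^{\mu/\sqrt K}$ with $\mu>0$ fixed. Assume that*

1. *$|d_k|\le C/\sqrt K$ for a constant $C$;*
2. *for each $x\in[0,1]$, $\sum_{k\le Kx}\sigma_k^2$ converges in $P^\pi$-probability to a constant $v(x)$;*
3. *$\sum_k\sup_h\delta_k(h)=o(\sqrt K)$.*

*Let $\tilde v$ be the least concave majorant of $v$. Then, as $K\to\infty$,*
$$\theta^\pm(\pi)-\theta^0(\pi)\ \longrightarrow\ \pm\,\mu\int_0^1\sqrt{\tilde v'(x)}\,dx. \tag{9}$$

Condition 3 holds for $\pi=f$, the policy that imitates observed practice. It still holds if $o(\sqrt K)$ decisions are changed arbitrarily. The concave majorant reflects memory: confounding of early doses can bias later events, but confounding of late doses cannot bias earlier ones.

### 3.5 Bound Estimation and Confidence Interval

Let $O_1,\dots,O_n$ be i.i.d. with law $P$, and assume that $Y$ and the ratios $\pi_k/f_k$ are bounded. Independently of this sample, choose a finite set $\mathcal A_n$ of multipliers and conditional densities $\hat f_k$ with $|\log(\hat f_k/f_k)|\le r_n$. Let $\hat\varphi_a$ be $\varphi_a$ for $g=R_\pi Y$, with $f$ and $\Gamma$ replaced throughout by $\hat f$ and $\Gamma e^{r_n}$. If $|\hat\varphi_a|\le B_n$ for all $a\in\mathcal A_n$, set
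$$\hat\theta^+=\min_{a\in\mathcal A_n}\frac1n\sum_{i=1}^n\hat\varphi_a(O_i)+B_n\sqrt{\frac{2\log(2|\mathcal A_n|/\alpha)}{n}} .$$
Define $-\hat\theta^-$ in the same way from $-Y$.

**Proposition 3.6.** *With probability at least $1-\alpha$, the interval $[\hat\theta^-,\hat\theta^+]$ contains $[\theta^-(\pi),\theta^+(\pi)]$. Moreover, there is a countable family of multipliers, not depending on $P$, with the following property. If $\mathcal A_n$ increases to it, $r_n\to0$ and $B_n^2\log(2|\mathcal A_n|)/n\to0$, then $\hat\theta^\pm\to\theta^\pm(\pi)$ in probability.*

One may instead state (1) relative to the fitted $\hat f$, in the spirit of Zhao et al. (2019). The interval computed with $r_n=0$ then covers $\theta(\pi)$ with no further condition on the fit.

## 4 EXAMPLES

### 4.1 Bounding Each Regime Separately

At each step, draw the dose from the GPS restricted to either its upper or its lower half. This defines $2^K$ policies, each with $\Delta=K/2$. Their weights $R_\pi$ average to $1$, so their APOs average to $\theta(f)$ in every model.

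Take $\Gamma=1+K^{-3/4}$ and $K\ge16$, in the setting of (6). Each sharp upper bound exceeds its nominal value by at least $\rho/33$. Yet (5) gives $\theta^+(f)-\theta^0(f)\le K^{-1/4}/2$. Averaging sharp bounds can thus give an interval of constant width while the identified set shrinks to a point.

### 4.2 Ignoring Memory

Let the doses be i.i.d., and let $e_1,\dots,e_K$ be independent of them and i.i.d. uniform on $[-\sqrt3,\sqrt3]$. Fix $c\in(0,1]$. Put $X_{k+1}=e_k$ for $k<K$, and
$$Y=(cK)^{-1/2}\sum_{k>(1-c)K}e_k.$$
For $\pi=f$ we have $v(x)=(x-1+c)_+/c$ and $\tilde v(x)=x$, so the sharp half-width tends to $\mu$.

A memoryless backward recursion applies the one-decision bound to each $e_k$, which raises its mean by $\sqrt3(\Gamma-1)/(\Gamma+1)$. The resulting half-width tends to $\mu\sqrt{3c}/2$. If the confounder has memory, this can be too small by an arbitrary factor, although the observed innovations are independent.

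### 4.3 An Exact Formula

**Proposition 4.1.** *Suppose that $X=X_1$ is the only covariate and that $e=Y-\mathbb E[Y\mid X,T]$ is independent of $T$ given $X$, with conditional quantile function $q_e(\cdot\mid X)$. Let $q_M$ be the quantile function of $\Gamma^{2N-K}$, where $N\sim\mathrm{Binomial}(K,1-\gamma)$. Then*
$$\theta^+(f)=\mathbb E[Y]+\mathbb E\int_0^1q_e(u\mid X)\,q_M(u)\,du .$$

For $K=1$ this is the Conditional Value at Risk formula.

## 5 CONCLUSION AND PERSPECTIVES

Sharp sensitivity analysis for sequential treatments does not require a memoryless confounder. The accumulated hidden weight is a sufficient state, and it leads to a convex problem in the observed data. For outcomes with nondegenerate noise, the width of the identified set is governed by $(\Gamma-1)(\sqrt K+\Delta)$.

Some questions remain open. Our intervals are valid and consistent, but we have not shown root-$n$ efficiency with an estimated GPS. When $\Delta$ is of exact order $\sqrt K$, Theorems 3.1 and 3.3 apply, but we have no closed form like (9). As with a single dose, $\Gamma$ must be chosen from outside knowledge.

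## A ADDITIONAL DEFINITIONS, DETAILS AND PROOFS

### A.1 Definitions and Standard Results

Write $\varepsilon=\log\Gamma$ and $\ell_k=p_k/f_k=1/w_k^\star$. We use the following facts.

- **Minimax theorem** (Sion, 1958). Let $F$ be affine and continuous in each variable on a product of convex subsets of topological vector spaces, the first of them compact. Then $\max_\kappa\inf_aF(\kappa,a)=\inf_a\max_\kappa F(\kappa,a)$.
- **Hoeffding's lemma.** If $|Z|\le\varepsilon$, then $\log\mathbb Ee^Z-\mathbb EZ\le\varepsilon^2/2$.
- **Pinsker's and the Donsker–Varadhan inequalities.** We have $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, and $\mathbb E_QZ\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^Z$ for bounded $Z$.
- **Skorokhod embedding** (Kallenberg, 2002, Chapter 14). Let $\nu$ be a centred law and $B$ a Brownian motion. There is an independent random interval, whose law depends measurably on $\nu$, such that its exit time $\tau$ satisfies $B(\tau)\sim\nu$, $\mathbb E\tau=\int x^2d\nu$ and $\mathbb E\tau^2\le4\int x^4d\nu$.

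**Definition A.1.** A *coupling* is a joint law of $O\sim P$ and $S\in\{-1,1\}^K$. Put $J_k=S_1+\dots+S_k$, $W_k=\Gamma^{S_k}$ and $M_k=\Gamma^{J_k}$. The coupling is *balanced* if, for every $k$ and every bounded measurable $a_k$,
$$\mathbb E[W_k\,a_k(H_k,T_k,J_{k-1})]=\mathbb E[\bar a_k(H_k,J_{k-1})]. \tag{10}$$

### A.2 Proof of Theorem 3.1

We show that compatible models and balanced couplings give the same values, and then dualize (10).

**Lemma A.2.** *For every compatible model, there is a balanced coupling with $\mathbb E[M_Kg(O)]=\psi(g)$ for all $g\in L^1(P)$.*

*Proof.* Given $(U,O)$, draw the $S_k$ independently with $\mathbb E[W_k\mid U,O]=w_k^\star$. This is possible by (1). The identity for $\psi(g)$ follows from (2).

The conditional law of $(S_1,\dots,S_{k-1})$ depends only on $(U,H_k)$. Hence $T_k$ has density $p_k$ given $(U,H_k,J_{k-1})$. The left side of (10) equals $\mathbb E[w_k^\star a_k(H_k,T_k,J_{k-1})]$, and integrating out $T_k$ gives the right side. ∎

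For the converse, the treatment density must integrate to one for each value of $U$. The next lemma, which uses the continuity of the dose, ensures this.

**Lemma A.3.** *Let $f(t\mid y)$ be a conditional density, and let $b(y,t)\in[0,1]$ be measurable with $\int b(y,t)f(t\mid y)\,dt=\gamma$ for all $y$. Let $\omega$ be a sequence of independent fair signs. There are sets $A(y,\omega)$, whose indicator is jointly measurable, such that*
$$\int_{A(y,\omega)}f(t\mid y)\,dt=\gamma\ \text{ for all }(y,\omega),\qquad\mathbb P\bigl(t\in A(y,\omega)\bigr)=b(y,t)\ \text{ for all }(y,t).$$

*Proof.* Put $b_0=b$. Let $t_n$ be the smallest median of the atomless measure $b_n(1-b_n)f\,dt$, with $t_n=0$ if this measure is zero. Define
$$b_{n+1}=b_n+\omega_{n+1}\bigl(\mathbf 1\{t\le t_n\}-\mathbf 1\{t>t_n\}\bigr)\,b_n(1-b_n).$$
Each $b_n$ is jointly measurable, takes values in $[0,1]$, and satisfies $\int b_nf\,dt=\gamma$.

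For fixed $(y,t)$, the sequence $b_n$ is a bounded martingale, so it converges almost surely. Its increments have absolute value $b_n(1-b_n)$, so the limit lies in $\{0,1\}$. The limit has mean $b(y,t)$. Take $A=\{t:b_n\to1\}$.

By Fubini's theorem and dominated convergence, $\int_Af\,dt=\gamma$ for each $y$ and almost every $\omega$. On the measurable set where this fails, replace $A$ by the half-line below the $\gamma$-quantile of $f(\cdot\mid y)$. ∎

**Lemma A.4.** *For every balanced coupling, there is a compatible model with $\psi(g)=\mathbb E[M_Kg(O)]$ for all $g\in L^1(P)$. This model has the structure described in Theorem 3.1.*

*Proof.* Let $\nu_k$ be the law of $(H_k,J_{k-1})$. Let $\alpha_\pm$ be the law of $(H_k,J_{k-1},T_k)$ restricted to the event $\{S_k=\pm1\}$. Equation (10) says that $\Gamma\alpha_++\Gamma^{-1}\alpha_-=\nu_k\otimes f_k$. By the Radon–Nikodym theorem, there is a measurable $b_k(h,j,t)\in[0,1]$ with
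$$d\alpha_+=\Gamma^{-1}b_k\,f_k\,dt\,d\nu_k,\qquad d\alpha_-=\Gamma(1-b_k)\,f_k\,dt\,d\nu_k. \tag{11}$$
The $(h,j)$-marginal of $\alpha_++\alpha_-$ is $\nu_k$. This forces $\int b_kf_k\,dt=\gamma$ for $\nu_k$-almost every $(h,j)$. Set $b_k=\gamma$ on the exceptional set, and let $A_k(h,j,\omega)$ be given by Lemma A.3.

Let $U=(\omega^1,\dots,\omega^K)$ consist of independent sign sequences. Draw $X_1$ from $P$, independently of $U$. Starting from $J_0=0$, define the model recursively.

- Put $s_k(t)=1$ if $t\in A_k(H_k,J_{k-1},\omega^k)$, and $s_k(t)=-1$ otherwise.
- Draw $T_k$ from the density $p_k=\Gamma^{-s_k}f_k$, and put $J_k=J_{k-1}+s_k(T_k)$.
- Draw $X_{k+1}$ from its conditional law given $(H_k,T_k,J_k)$ in the coupling.

Here $J_{k-1}$ is a function of $(H_k,U)$, and $p_k$ integrates to $\gamma/\Gamma+(1-\gamma)\Gamma=1$. So this is a causal model, it satisfies (1), and $w_1^\star\cdots w_k^\star=\Gamma^{J_k}$. Given $(H_k,U)$, the step equals $+1$ with probability $\gamma/\Gamma=1-\gamma$. Thus $J$ is the stated random walk.

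Suppose that $(H_k,J_{k-1})$ has law $\nu_k$ in the model, as it does for $k=1$. This pair is independent of $\omega^k$. Averaging over $\omega^k$ shows that the model satisfies (11). Hence $(H_k,T_k,J_k)$ has the same law as in the coupling, and then so does $(H_{k+1},J_k)$. By induction, $(O,J_K)$ has the same law in both. The model is therefore compatible, and (2) gives the claim. ∎

*Conclusion.* Identify a coupling with the functions $\kappa_s(O)=\mathbb P(S=s\mid O)$. Couplings form a convex, weak-$*$ compact subset of $L^\infty(P)^{2^K}$. Since $\Psi_a(\cdot,s)\in L^1(P)$, the function
$$F(\kappa,a)=\mathbb E[\Psi_a(O,S)]$$
is affine and continuous in $\kappa$. It is also affine and continuous in $a$, for the supremum norm.

By (3), $F(\kappa,a)-\mathbb E[M_Kg]$ is linear in $a$. It vanishes identically if and only if $\kappa$ is balanced, because the factor $\Gamma^{j}$ can be absorbed into $a_k$. So $\inf_aF(\kappa,a)$ equals $\mathbb E[M_Kg]$ for balanced $\kappa$, and $-\infty$ otherwise. On the other hand, $\max_\kappa F(\kappa,a)=\mathbb E_P[\varphi_a]$. The minimax theorem and Lemmas A.2 and A.4 now give (4).

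Balanced couplings form a convex compact set, which is nonempty because the unconfounded model is compatible. Its image under $\kappa\mapsto\mathbb E[M_Kg]$ is a closed interval, and Lemma A.4 realizes each point of it. ∎

### A.3 Proof of Proposition 3.2

A coupling is now a joint law of $O\sim P$ and labels $I_1,\dots,I_K$. Put $W_k=(f_k/p_k^{I_k})(T_k\mid H_k)$ and $M_k=W_1\cdots W_k$. With $(M_{k-1},I_k)$ in place of $J_{k-1}$, equation (10) says exactly that $T_k$ has law $p_k^{I_k}(\cdot\mid H_k)$ given $(H_k,M_{k-1},I_k)$.

Given a compatible model, write $p_k=\sum_i\lambda_k^i(h,u)\,p_k^i$, taking the convex weights of least Euclidean norm so that they are measurable. Given $(U,O)$, draw the $I_k$ independently, with probabilities $\lambda_k^ip_k^i/p_k$ evaluated at $T_k$. Then $\mathbb E[W_k\mid U,O]=w_k^\star$. By Bayes' rule, $T_k$ has law $p_k^{I_k}$ given $(U,H_k,I_1,\dots,I_k)$. This proves the analogue of Lemma A.2.

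Given a balanced coupling, let $U$ consist of $K$ independent uniform variables. Use the $k$th one to generate $I_k$ from its conditional law given $(H_k,M_{k-1})$. Draw $T_k$ from $p_k^{I_k}$, and draw $X_{k+1}$ from its conditional law given $(H_k,T_k,M_k)$. The induction of Lemma A.4 shows that the law of $(O,M_K)$ is preserved. The minimax step is unchanged, since $M_k$ is bounded away from $0$ and $\infty$. ∎

### A.4 Proof of Theorem 3.3

#### A.4.1 Upper Bound

On the space of $(U,O)$, let $\tilde P$ have density $\prod_k\ell_k$ with respect to $Q^\pi$. Equivalently, it has density $R_\pi$ with respect to the observational law of $(U,O)$. So $\tilde P$ is a probability measure whose $O$-marginal is $P^\pi$. Put
$$\lambda_k(H_k,U)=\int\ell_k\pi_k\,dt=1+\int\ell_k(\pi_k-f_k)\,dt\le1+(\Gamma-\Gamma^{-1})\,\delta_k(H_k).$$
Let $Q^\circ$ be the law obtained from the model by using the treatment densities $\pi_k\ell_k/\lambda_k$.

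Hoeffding's lemma, applied to $\log\ell_k$ given $(H_k,U)$, yields
$$\mathrm{KL}(Q^\pi\|Q^\circ)=\sum_k\mathbb E_{Q^\pi}[\log\lambda_k-\log\ell_k]\le K\varepsilon^2/2 .$$
Hence $\mathrm{TV}(Q^\pi,Q^\circ)\le\varepsilon\sqrt K/2$. Next, $dQ^\circ/d\tilde P=\prod_k\lambda_k^{-1}\ge e^{-(\Gamma-\Gamma^{-1})\Delta}$, and therefore
$$\mathrm{TV}(Q^\circ,\tilde P)=\mathbb E_{\tilde P}\Bigl[\bigl(1-\textstyle\prod_k\lambda_k^{-1}\bigr)_+\Bigr]\le\mathbb E^\pi\bigl[\min\{1,(\Gamma-\Gamma^{-1})\Delta\}\bigr].$$
The triangle inequality gives (5). The upper bound in (6) follows, since the bias is at most $1$, $\varepsilon\le\Gamma-1$, and $\Gamma-\Gamma^{-1}\le2(\Gamma-1)$.

#### A.4.2 Lower Bound

Put $c=\min\{\Gamma-1,1\}$. Choose functions $\chi_k(h,t)\in[-1,1]$ with $\int\chi_kf_k\,dt=0$. Define $z_0=0$ and
$$z_k=z_{k-1}+\tfrac c4\,\chi_k(H_k,T_k)\,\mathbf 1\{|z_{k-1}|<\tfrac14\}.$$
Then $|z_k|\le1/2$.

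Let $U$ be a fair sign. Generate $X_1,\dots,X_K$ with the kernels of $P$, ignoring $U$, and take
$$p_k=f_k\,\frac{1+Uz_k}{1+Uz_{k-1}} .$$
This is a density. It satisfies (1), because $|p_k/f_k-1|\le c/3\le1-\Gamma^{-1}$. The ratios multiply to $1+Uz$, where $z=z_K$. So $(H_K,T_K)$ has its observed law, and $U=u$ has conditional probability $(1+uz)/2$.

Let $q$ be the quantile function of $Y$ given $(H_K,T_K)$ under $P$. Set $Y=q(V)$, where $V\in(0,1)$ has conditional density
$$1+\xi_U\operatorname{sign}(V-\tfrac12),\qquad\xi_u=-u\operatorname{sign}(z)\,\frac{1-|z|}{1+uz}\in[-1,1].$$
Since $\sum_u(1+uz)\xi_u=0$, the variable $V$ is uniform given $(H_K,T_K)$. The model is therefore compatible.

Under $Q^\pi$, the sign $U$ is independent of $(H_K,T_K)$, which follows $P^\pi$. Moreover $(\xi_1+\xi_{-1})/2=|z|/(1+|z|)$, and $\int_{1/2}^1q-\int_0^{1/2}q\ge\rho$. Hence
$$\theta^+(\pi)-\theta^0(\pi)\ge\tfrac23\,\rho\,\zeta,\qquad\text{where }\zeta=\mathbb E^\pi|z_K|. \tag{12}$$
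Replacing $\xi$ by $-\xi$ gives the same bound for $\theta^0(\pi)-\theta^-(\pi)$.

It remains to choose $\chi$. Let $E=\{|z_K|\ge1/4\}$. Then $P^\pi(E)\le4\zeta$, and outside $E$ the process $z$ is never stopped.

*First choice.* Take $\chi_k=\mathbf 1\{\pi_k>f_k\}-\int\mathbf 1\{\pi_k>f_k\}f_k\,dt$. Then $\int\chi_k\pi_k\,dt=\delta_k\ge0$, so $\zeta\ge\mathbb E^\pi z_K\ge\frac c4\mathbb E^\pi[\Delta\mathbf 1_{E^c}]$. Consequently,
$$\mathbb E^\pi[\min\{1,c\Delta\}]\le8\zeta .$$

*Second choice.* Fix signs $\omega_k$. Take $\chi_k=\omega_k$ above the median of $f_k(\cdot\mid h)$, and $\chi_k=-\omega_k$ otherwise. Now average over independent fair $\omega_k$, and let $\bar\zeta$ be the average of $\zeta$. Under this averaging, the $\chi_k(H_k,T_k)$ are independent fair signs.

The unstopped sum $Z=\frac c4\sum_k\chi_k$ satisfies $\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}\ge\frac c4\sqrt{K/3}$. Conditioning at the stopping time gives $\mathbb E|Z-z_K|\le\frac c4\sqrt K\,\mathbb P(E)\le c\sqrt K\,\bar\zeta$. Thus
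$$\bar\zeta\ge\frac{c\sqrt K}{4\sqrt3\,(1+c\sqrt K)}\ge\frac{\min\{1,c\sqrt K\}}{14},$$
and some fixed $\omega$ has $\zeta\ge\bar\zeta$.

Finally, $D(\pi)\le\min\{1,c\sqrt K\}+\mathbb E^\pi[\min\{1,c\Delta\}]$. So one of the two choices has $\zeta\ge D(\pi)/22$, and (12) completes the proof. ∎

### A.5 Proof of Corollary 3.4

The Cauchy–Schwarz and Pinsker inequalities, with the chain rule for KL, give
$$(\mathbb E^\pi\Delta)^2\le K\sum_k\mathbb E^\pi[\delta_k^2]\le\tfrac K2\,\mathrm{KL}(P^\pi\|P).$$
Inserting this in (5) yields (7).

For (8), condition on $X=x$. For almost every $x$, the conditional model is compatible with the conditional observed law. Let $A$ be the set of $\tau$ with $\beta(\tau,x)>(\Gamma-1)\sqrt K(\frac12+y)$, and suppose that it has conditional probability $p>0$. The law of $T$ conditioned on $A$ factorizes into a policy. This policy has divergence $\log(1/p)$, and its bias is the average of $\beta(\cdot,x)$ over $A$. By (7), $y\le\sqrt{2\log(1/p)}$, that is, $p\le e^{-y^2/2}$. Apply the same argument to $-\beta$ and integrate over $x$. ∎

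### A.6 Proof of Theorem 3.5

The function $v$ is nondecreasing and $C^2$-Lipschitz, with $v(0)=0$. The same holds for $\tilde v$. Moreover $\tilde v(1)=v(1)$, and $\tilde v$ is affine on each component of $\{\tilde v>v\}$.

Under $Q^\pi$, the variable $X_1$ has its observed law, and $T_k$ has density $\pi_k$ given $H_k$. So the increments $\mathbb E^\pi[Y\mid H_k,T_k]-\mathbb E^\pi[Y\mid H_k]$ have mean zero under $Q^\pi$. Telescoping gives
$$\theta(\pi)-\theta^0(\pi)=\mathbb E_{Q^\pi}\Bigl[\sum_kd_k\Bigr]. \tag{13}$$
It suffices to treat $\theta^+$, since $\theta^-$ follows by changing the sign of $Y$.

#### A.6.1 Upper Limit

All $o(1)$ terms below are uniform over $k$ and over compatible models. Let $\mathcal I_k$ be the KL divergence of the law of $H_{k+1}$ under $Q^\pi$ from its law under $P^\pi$, so that $\mathcal I_0=0$. The second law is the $H_{k+1}$-marginal of $(\prod_{i\le k}\ell_i)\,Q^\pi$. Since $\int\ell_if_i\,dt=1$, Hoeffding's lemma gives
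$$-\int\pi_i\log\ell_i\,dt\le-\int f_i\log\ell_i\,dt+2\varepsilon\delta_i\le\varepsilon^2/2+2\varepsilon\delta_i .$$
By data processing and condition 3,
$$\mathcal I_k\le\sum_{i\le k}\mathbb E_{Q^\pi}[-\log\ell_i]\le\frac{\mu^2k}{2K}+o(1). \tag{14}$$

Let $c$ be a positive nonincreasing step function on $[0,1]$, and put $c_k=c(k/K)$. By the chain rule, $\mathcal I_k-\mathcal I_{k-1}$ is the expected divergence between the two conditional laws of $X_{k+1}$ given $(H_k,T_k)$. Apply the Donsker–Varadhan inequality conditionally to $d_k/c_k$. Condition 1 and the bound $e^x\le1+x+x^2e^{|x|}/2$ give
$$\mathbb E_{Q^\pi}[d_k]\le c_k(\mathcal I_k-\mathcal I_{k-1})+(1+o(1))\,\frac{\mathbb E_{Q^\pi}[\sigma_k^2]}{2c_k}.$$

Because $c$ is nonincreasing, summation by parts and (14) bound the sum of the first terms by $\frac{\mu^2}2\int c\,dx+o(1)$.

The variable $\sum_k\sigma_k^2/c_k$ is bounded and tends to $\int dv/c$ in $P^\pi$-probability. Every observable event $E$ satisfies $Q^\pi(E)\log(1/P^\pi(E))\le\mathcal I_K+\log2$. So the convergence also holds in $Q^\pi$-probability, uniformly over models. By (13),
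$$\limsup_K\,[\theta^+(\pi)-\theta^0(\pi)]\le\frac{\mu^2}2\int_0^1c\,dx+\frac12\int_0^1\frac{dv}{c}.$$

For $\eta>0$, take $\mu c=\eta\bigl(\lfloor\sqrt{\tilde v'}/\eta\rfloor+1\bigr)$. This step function jumps only where $\tilde v=v$, so $\int dv/c=\int\tilde v'/c\,dx$. Since $\sqrt{\tilde v'}\le\mu c\le\sqrt{\tilde v'}+\eta$, the right side is at most $\mu\int\sqrt{\tilde v'}\,dx+\mu\eta/2$. Let $\eta\to0$.

#### A.6.2 Lower Limit

We encode the hidden signs in a Brownian motion and generate the innovations $d_k$ from it. Choose versions of the $d_k$ that are conditionally centred and satisfy condition 1 for every history, by setting them to zero on a $P^\pi$-null set of histories.

*The signs.* Fix $N$. Let the $S_k$ be independent with $\mathbb P(S_k=1)=1-\gamma$. Then $\mathbb EW_k=1$ and
$$\mathbb EM_K^2=(\Gamma+\Gamma^{-1}-1)^K\to e^{\mu^2}.$$
For $i=1,\dots,N$, block $i$ consists of the indices $k$ with $(i-1)K/N<k\le iK/N$. Let $M^{(i)}$ be the product of the $W_k$ over block $i$. Using auxiliary randomization, construct independent standard normal variables $G_i$, with $G_i$ comonotone with $M^{(i)}$ and built from block $i$ only.

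By the central limit theorem, $\log M^{(i)}$ converges in law to $\mathcal N(-\mu^2/(2N),\mu^2/N)$. Convergence of quantile functions gives $M^{(i)}-\exp\bigl(\mu G_i/\sqrt N-\mu^2/(2N)\bigr)\to0$ in probability. As $M^{(i)}$ is bounded in $L^2$, uniform integrability yields
$$\mathbb E[M_KG_i]=\mathbb E[M^{(i)}G_i]\to\mu/\sqrt N. \tag{15}$$

*The Brownian motion.* Put $t_i=\tilde v((i+1)/N)+1/N$ for $0\le i\le N-1$. Construct a Brownian motion $B$ with
$$B(t_i)-B(t_{i-1})=\sqrt{t_i-t_{i-1}}\;G_i,\qquad1\le i\le N-1,$$
using an independent initial segment and independent bridges. Up to time $t_{i-1}$, the path involves only signs from blocks before block $i$.

*The observations.* Draw $X_1$ from $P$ and set $u_0=0$. For $k$ in block $i$, proceed as follows, with fresh randomness at each draw.

1. Draw $T_k$ from $f_k(\cdot\mid H_k)$.
2. Let $B^k$ follow the increments of $B$ from time $u_{k-1}$ to time $t_{i-1}$, and continue it with a fresh Brownian motion.
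3. Embed in $B^k$ the conditional law of $d_k$ given $(H_k,T_k)$, with stopping time $\tau_k$.
4. Draw $X_{k+1}$ from its conditional law under $P$ given $(H_k,T_k)$ and $d_k=B^k(\tau_k)$. Put $u_k=\min\{u_{k-1}+\tau_k,\,t_{i-1}\}$.

Given the fresh randomness of earlier steps, $u_{k-1}$ is a stopping time of $B$. The variables $H_k$ and $\tau_1,\dots,\tau_{k-1}$ depend on $B$ only up to that time. By the strong Markov property, $B^k$ is a Brownian motion independent of these variables and of $T_k$. Hence $O\sim P$.

Furthermore, $S_k$ is independent of $(H_k,T_k,J_{k-1})$, and $T_k$ has density $f_k$ given $(H_k,J_{k-1})$. So the coupling is balanced. Weighting it by $R_\pi$ simply replaces $f_k$ by $\pi_k$ in step 1, and we write $\mathbb E^\pi$ for the resulting expectation. Lemma A.4 and (13) give
$$\theta^+(\pi)-\theta^0(\pi)\ge\mathbb E^\pi\Bigl[M_K\sum_kd_k\Bigr].$$

*The limit.* The partial sums of $\tau_k-\sigma_k^2$ form a martingale with variance at most $4C^4/K$. By condition 2, the sum of the $\tau_k$ up to the end of block $i$ tends in probability to $v(i/N)$, which is smaller than $t_{i-1}$. So, with probability tending to one, no fresh continuation is used and $\sum_kd_k=B(u_K)$. Also $u_K\to v(1)$ in probability.

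It follows that $\sum_kd_k-B(v(1))\to0$ in probability. The convergence holds in $L^2$, because $\sum_kd_k$ is bounded in $L^4$ by Azuma's inequality. Since $t_{N-1}=v(1)+1/N$, the Cauchy–Schwarz inequality and (15) give
$$\begin{aligned}\liminf_K\,[\theta^+(\pi)-\theta^0(\pi)]&\ge\lim_K\mathbb E[M_KB(t_{N-1})]-\frac{e^{\mu^2/2}}{\sqrt N}\\&=\mu\sum_{i=1}^{N-1}\sqrt{\frac{t_i-t_{i-1}}N}-\frac{e^{\mu^2/2}}{\sqrt N}\\&\ge\mu\int_{1/N}^1\sqrt{\tilde v'}\,dx-\frac{e^{\mu^2/2}}{\sqrt N}.\end{aligned}$$
Let $N\to\infty$. ∎

### A.7 Proof of Proposition 3.6

Every compatible model satisfies (1) with $(\hat f,\Gamma e^{r_n})$ in place of $(f,\Gamma)$. The proof of Lemma A.2 uses only this ratio bound and the fact that the reference functions are densities. Moreover, the reference densities cancel in the product of $R_\pi$ and the weights. Hence $\theta^+(\pi)\le\mathbb E_P[\hat\varphi_a]$ for every $a$.

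By Hoeffding's inequality, some empirical mean falls more than $x$ below its expectation with probability at most $|\mathcal A_n|e^{-nx^2/(2B_n^2)}$. Applied to both endpoints, this proves the coverage claim. Under the stated growth condition, it also gives $\hat\theta^+\ge\theta^+(\pi)-o_P(1)$.

For the countable family, take the rational-valued simple functions on a countable algebra that generates the Borel sets. They are dense in $L^1(P)$ for every $P$. Since
$$\mathbb E_P|\varphi_a-\varphi_{a'}|\le2\Gamma^K\sum_{k,j}\mathbb E_P\bigl|(a_k-a_k')(H_k,T_k,j)\bigr|,$$
the infimum in (4) may be restricted to this family. For a fixed member $a$, we have $\hat\varphi_a\to\varphi_a$ uniformly as $r_n\to0$. So $\hat\theta^+\le\mathbb E_P[\varphi_a]+o_P(1)$ by the law of large numbers. Theorem 3.1 gives consistency, and the lower endpoint is symmetric. ∎

### A.8 Proof of Proposition 4.1

The law of $(X,T)$ is the same under $Q^f$ and $P$. By Lemmas A.2 and A.4, $\theta^+(f)-\mathbb E[Y]$ is therefore the maximum of $\mathbb E[M_Ke]$ over balanced couplings.

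Taking $a_k$ constant in $t$ in (10) gives $\mathbb P(S_k=1\mid H_k,J_{k-1})=1-\gamma$. By induction, $M_K$ is independent of $X$ and has quantile function $q_M$. The rearrangement inequality, applied given $X$, yields the upper bound.

For equality, draw i.i.d. signs independently of $(X,T)$, and couple $e$ comonotonically with $M_K$ given $X$. This reproduces $P$ and satisfies (10). ∎
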